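\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Non-Sequential Adaptive Hypothesis Testing:\\
Tight Bounds and the Absence of a Single-Letter Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker must identify one of $M$ hypotheses from samples whose
distribution depends on sensing actions of his choice. He pays one unit per
sample and $L$ for an error. Naghshvar and Javidi gave single-letter formulas
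for the leading term of the optimal cost in three of the four classes of
policies. For the fourth class, with adaptive actions and a fixed sample size,
the known characterizations go through a limit or a differential game.

We prove that for every $M\ge4$ the fourth class has no single-letter formula,
already with four actions and $M-1$ observation symbols. We also determine its
optimal cost within $O(\sqrt{\log L})$ on arbitrary observation spaces, and
prove a single-letter converse that improves the pairwise Chernoff bound. This
converse is tight for the symmetric search for one anomalous cell among $M$,
and gives the optimal exponent of that problem in closed form.
\end{abstract}

\section{Introduction}

In active hypothesis testing, introduced by Chernoff~\cite{Chernoff}, each
sample is drawn under one of $K$ sensing actions. A policy is \emph{sequential}
if its sample size may depend on the data, and \emph{adaptive} if its actions
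may. Naghshvar and Javidi~\cite{NJ} compared the four resulting classes as the
penalty $L$ for an error grows. In three classes they showed that the optimal
cost under a uniform prior is $(\log L)/E+o(\log L)$, where the error exponent
$E$ is a finite optimization over divergences. For non-sequential adaptive
policies they obtained a one-sided bound.

This paper is about the fourth exponent, $E_{NA}$. For two hypotheses it is the
largest Chernoff information among the actions~\cite{Hayashi,NAV}. One would
like a formula of the same kind for all $M$. Our main result is that none
exists once $M\ge4$. We complement it with non-asymptotic bounds on the cost,
and with single-letter bounds that meet in a standard search problem.

Section~\ref{sec:setup} sets up the problem and reviews earlier work.
Section~\ref{sec:main} states the theorems and Section~\ref{sec:cons} draws
consequences. Section~\ref{sec:search} treats the search problem, and
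Section~\ref{sec:disc} lists what remains open. The theorems are proved in the
appendix.

\underline{Notations}: Logarithms are natural. $\Lambda(\mathcal S)$ is the set
of probability vectors on $\mathcal S$, $\e_i$ is the $i$th unit vector,
$\mathbf 1$ is the all-ones vector, $|\cdot|$ is the Euclidean norm of a vector,
and $y^+=\max\{y,0\}$. $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence.
For $x\in\R^M$, the second smallest coordinate is
$g(x):=\min_{i<j}\max\{x_i,x_j\}$.

\section{Problem Setup}\label{sec:setup}

\subsection{Problem Formulation}

The true hypothesis is drawn from $\Omega=\{1,\dots,M\}$ according to a prior
$\rho$ with $\rho_{\min}:=\min_i\rho_i>0$. The action set $\mathcal A$ has
$K<\infty$ elements. Under hypothesis $i$, action $a$ yields a fresh sample in
$\mathcal Z$ with known density $q_i^a$.

A non-sequential adaptive policy fixes the sample size $n$, chooses each action
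as a possibly randomized function of the past, and then declares a hypothesis.
Let $\Pe_n(\rho)$ be the least error probability of such a policy. The optimal
cost is
\[
V_{NA}(\rho)=\min_{n\ge0}\{n+L\,\Pe_n(\rho)\}.
\]
As in~\cite{NJ}, the subscripts $NN$, $SN$ and $SA$ refer to non-sequential
non-adaptive, sequential non-adaptive and sequential adaptive policies.

\subsection{Information State and Dynamic Programming}

We use as state the vector of negative logarithms of the unnormalized posterior
weights. For each action put
\[
\nu^a(dz)=\max_j q_j^a(z)\,dz,\qquad
\ell_i^a(z)=\log\frac{\max_j q_j^a(z)}{q_i^a(z)}\ge0,
\]
and define
\[
W_0(x)=-\log\min_i\sum_{j\ne i}e^{-x_j},\qquad W_{n+1}=\T W_n,\qquad
\T f(x):=\max_{a}\Big\{-\log\int e^{-f(x+\ell^a(z))}\,\nu^a(dz)\Big\}.
\]
The error mass of the best declaration is homogeneous of degree one in the
weights. Backward induction therefore shows that deterministic policies suffice
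and that
\begin{equation}\label{eq:dp}
-\log\Pe_n(\rho)=W_n(-\log\rho_1,\dots,-\log\rho_M).
\end{equation}

\subsection{Overview of the Results and Literature Survey}

Hayashi~\cite{Hayashi} showed that $E_{NA}=E_{NN}$ when $M=2$. Nitinawarat,
Atia and Veeravalli~\cite{NAV} showed that this can fail when $M=3$. They also
gave a lower bound on $E_{NA}$, and bounded it above by the exponent of the
hardest pair of hypotheses, which subsumes the bound of~\cite{NJ}.

For the closely related problem of fixed-budget best arm identification,
Komiyama, Tsuchiya and Honda~\cite{KTH} expressed the minimax exponent as the
limit of $B$-batch max--min problems as $B\to\infty$. Vijayan~\cite{Vijayan}
formulated the finite-hypothesis problem as a differential game with an
associated partial differential equation, and gave a policy based on Blackwell
approachability~\cite{Blackwell}. Zong~\cite{Zong} recently described the
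fixed-length reliability of channels with feedback by a limiting game, and
gives further references. These descriptions leave open whether a finite
formula exists. For refinements in the sequential adaptive class,
see~\cite{PC}.

Our contributions are as follows.
\begin{itemize}
\item Theorem~\ref{th:cost} determines $V_{NA}$ within $O(\sqrt{\log L})$ under
a second-moment condition, which allows Gaussian observations. The description
of the leading term by a differential equation should be credited
to~\cite{Vijayan}. What we add is the remainder and the generality. The proof
uses the method of Crandall and Lions~\cite{CL84} for monotone schemes.
\item Theorem~\ref{th:bounds} gives single-letter bounds. The lower one is an
approachability bound in the spirit of~\cite{Blackwell,Vijayan}. The upper one
is, to our knowledge, new. It extends Berlekamp's converse for three messages
on the binary symmetric channel with feedback~\cite{Berlekamp}.
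\item Theorem~\ref{th:no}, the main result, rules out a single-letter formula
for every $M\ge4$. We know of no earlier result of this kind for this problem.
A question in the same spirit, for a channel capacity, is studied
in~\cite{MIMO}.
\end{itemize}

\section{Analytic Results}\label{sec:main}

\subsection{Assumptions and Basic Definitions}

\begin{assumption}\label{as1}
For all $i\ne j$, some action $a$ has $D(q_i^a\|q_j^a)>0$.
\end{assumption}

\begin{assumption}\label{as2}
For each $a$, the laws $q_1^a,\dots,q_M^a$ are mutually absolutely continuous,
and $\int q_i^a\log^2(q_i^a/q_j^a)\,dz<\infty$ for all $i,j$.
\end{assumption}

Assumption~\ref{as2} is the one used in~\cite{NAV}. It is weaker than the
bounded likelihood ratios required in~\cite{NJ}.

\begin{definition}
For $p\in\Lambda(\Omega)$, let
\[
h_a(p):=-\log\int\prod_{i}q_i^a(z)^{p_i}\,dz,\qquad h(p):=\max_a h_a(p).
\]
Let $\Lambda_{ij}$ be the edge of $\Lambda(\Omega)$ joining $\e_i$ and $\e_j$.
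\end{definition}

Each $h_a$ is continuous, concave, and zero at the vertices. In this notation
the non-adaptive exponent~\cite{NJ,NAV} and the pairwise bound of~\cite{NAV}
are
\[
E_{NN}=\max_{\lambda\in\Lambda(\mathcal A)}\min_{i<j}\max_{p\in\Lambda_{ij}}
\sum_a\lambda_ah_a(p),\qquad
E_{\rm pair}=\min_{i<j}\max_{p\in\Lambda_{ij}}h(p).
\]
Assumption~\ref{as1} gives $E_{NN}>0$.

\begin{definition}
Extend $h$ to $\R^M$ by composing it with the nearest-point projection onto
$\Lambda(\Omega)$. Let $u$ be the viscosity solution of
\begin{equation}\label{eq:hj}
\partial_tu=h(\nabla_xu),\qquad u(x,0)=g(x)
\end{equation}
(see Fact~\ref{f:visc}), and put $E_{NA}:=u(0,1)$.
\end{definition}

\begin{definition}
Fix $M$, $K$ and a finite $\mathcal Z$. Consider a real function on the
strictly positive arrays $(q_i^a(z))$ that satisfy Assumption~\ref{as1}. Call
it \emph{single-letter} if it is \emph{definable} in the real exponential
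field. This means that its graph is described by a finite formula built from
real variables and constants, $+$, $\times$, $\exp$, $=$, $<$, logical
connectives, and quantifiers over real numbers.
\end{definition}

This notion is deliberately broad. It allows any finite nesting of suprema,
infima, case distinctions, implicit equations and limits in a real parameter.
These may involve entropies and divergences of auxiliary distributions on
alphabets of any fixed size, and the formula may depend on
$(M,K,|\mathcal Z|)$. The exponents $E_{NN}$, $E_{SN}$ and $E_{SA}$
of~\cite{NJ} are single-letter, as are all the bounds in
Theorem~\ref{th:bounds}.

\subsection{Main Theorems}

\begin{theorem}[Non-sequential adaptive policy]\label{th:cost}
Under Assumptions~\ref{as1} and~\ref{as2}, there is a constant $C$, depending
only on the densities, such that for all $\rho$, $n\ge0$ and $L\ge e$,
\begin{gather}
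\rho_{\min}\,e^{-nE_{NA}-C\sqrt n}\le\Pe_n(\rho)\le e^{-nE_{NA}+C\sqrt n},
\label{eq:pe}\\
\frac{\log L+\log\rho_{\min}}{E_{NA}}-C\sqrt{\log L}\le V_{NA}(\rho)
\le\frac{\log L}{E_{NA}}+C\sqrt{\log L}.\label{eq:v}
\end{gather}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:cost}. After $u$ is regularized at scale $\sqrt n$, each
step of the dynamic program follows it with error $O(1/\sqrt n)$.
\end{proof}

For $i\in\Omega$ and $r\in[0,1]$, let
\[
G_i(r):=\inf_{d>0}\ \max_{j\ne i}\ \max_{s\in[0,1]}
\big\{h(s\e_i+(1-s)\e_j)-d(s-r)\big\}.
\]
Thus $G_i(r)\le c$ whenever a line of nonnegative slope through $(r,c)$ lies
above $s\mapsto h(s\e_i+(1-s)\e_j)$ for every $j\ne i$.

\begin{theorem}[Single-letter bounds]\label{th:bounds}
Under Assumptions~\ref{as1} and~\ref{as2},
$E_{NN}\le\underline E\le E_{NA}\le\overline E\le E_{\rm pair}$, where
\begin{align*}
\underline E&:=\max_{(p^{ij}\in\Lambda_{ij})_{i<j}}\ \min_{p\in\conv\{p^{ij}\}}h(p),\\
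\overline E&:=\inf_{p^1,\dots,p^M\in\Lambda(\Omega)}
\max\Big\{\max_{p\in\conv\{p^1,\dots,p^M\}}h(p),\ \max_iG_i(p_i^i)\Big\}.
\end{align*}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:bounds}. The converse keeps all hypotheses in play until
one of them has a lead proportional to the remaining time. Only then does it
pass to a pair.
\end{proof}

\begin{theorem}[No single-letter formula]\label{th:no}
Let $M\ge4$, $K=4$ and $|\mathcal Z|=M-1$. Then $E_{NA}$ is not single-letter.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:no}. We construct strictly positive kernels with three
real parameters $\beta,\kappa,\delta$ such that, for every integer $k\ge0$,
\begin{equation}\label{eq:stairs}
\lim_{\kappa\to\infty}\kappa^2\Big(\lim_{\beta\to\infty}\frac{\beta}{E_{NA}}-7\Big)
=S_k:=4-\tfrac12\,8^{-k}\qquad\text{for all }
\delta\in I_k:=\big[7-\tfrac72\,8^{-k},\ 7-\tfrac78\,8^{-k}\big].
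\end{equation}
Three hypotheses force the policy to cycle through three actions, in phases of
geometrically decreasing length. The fourth hypothesis determines in which
phase a slightly better action becomes usable. By Wilkie's
theorem~\cite{Wilkie}, a definable function cannot have infinitely many steps
as in~\eqref{eq:stairs}.
\end{proof}

The kernels in Theorem~\ref{th:no} have bounded likelihood ratios, so the
result holds under the assumptions of~\cite{NJ}.

\section{Consequences of the Bounds}\label{sec:cons}

\subsection{Sequentiality and Adaptivity Gains}

Theorems~\ref{th:cost} and~\ref{th:no}, together with Corollaries~1 and~3
of~\cite{NJ}, give the two gains that involve the fourth class.

\begin{corollary}
Suppose that Assumption~\ref{as1} holds, the likelihood ratios are bounded, and
the prior is uniform. Then
\[
V_{NN}-V_{NA}=\Big(\frac1{E_{NN}}-\frac1{E_{NA}}\Big)\log L+o(\log L),\qquad
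V_{NA}-V_{SA}=\Big(\frac1{E_{NA}}-\frac1{E_{SA}}\Big)\log L+o(\log L).
\]
In the setting of Theorem~\ref{th:no}, neither coefficient is single-letter.
\end{corollary}

\subsection{Rounds of Adaptation}

In the sequential case, a policy with two phases achieves the full adaptivity
gain~\cite[Remark~1]{NJ}. One may ask whether coarse adaptation also suffices
at a fixed sample size. A \emph{$B$-batch policy} takes its samples in $B$
batches. It chooses the size and the actions of each batch from the outcomes
of the earlier ones.

\begin{corollary}
For every $B$ there is a problem with $M=K=4$ and $|\mathcal Z|=3$ in which the
best exponent of $B$-batch policies is strictly smaller than $E_{NA}$.
\end{corollary}

\begin{proof}
Apply backward induction over the batches, and group the outcomes of each batch
by their empirical distributions $Q_{b,a}$. There are polynomially many groups.
If action $a$ is used $n\lambda_{b,a}$ times in batch $b$, a group has
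probability $\exp(-n\sum_a\lambda_{b,a}D(Q_{b,a}\|q_i^a)+O(\log n))$ under
hypothesis $i$. Replace each sum over groups by its largest term. By uniform
continuity in $(\lambda_{b,a},\lambda_{b,a}Q_{b,a})$, the best exponent is
\[
\max_{\lambda_1}\min_{Q_1}\cdots\max_{\lambda_B}\min_{Q_B}\
g\Big(\big(\textstyle\sum_{b,a}\lambda_{b,a}D(Q_{b,a}\|q_i^a)\big)_{i\in\Omega}\Big),
\]
where $\lambda_{b,a}\ge0$ and $\sum_{b,a}\lambda_{b,a}\le1$. This function is
single-letter and is at most $E_{NA}$. By Theorem~\ref{th:no} the two differ
for some kernels.
\end{proof}

\section{Special Case: Search for an Anomalous Cell}\label{sec:search}

\subsection{Analytical Results}

Let $\mathcal A=\Omega$. Action $a$ samples cell $a$, which has density $f_1$
if hypothesis $a$ is true and $f_0$ otherwise. Casta\~n\'on~\cite{Castanon}
found an optimal policy for this problem under a symmetry condition. Here we
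find the exponent. Put
\[
\varphi(s)=-\log\int f_1^sf_0^{1-s}\,dz,\qquad
D_0=D(f_0\|f_1)=\varphi'(0),\qquad D_1=D(f_1\|f_0)=-\varphi'(1).
\]
Then $h(p)=\max_a\varphi(p_a)$.

\begin{corollary}\label{cor:search}
Under Assumptions~\ref{as1} and~\ref{as2}, the following hold.
\begin{enumerate}
\item[(a)] If $\varphi(s)=\varphi(1-s)$ for all $s$, then
$E_{NA}=\varphi(1/M)$ for every $M\ge2$.
\item[(b)] If $D_0>D_1$, then $E_{NA}=\varphi(1/M)$ for all large $M$.
\item[(c)] If $D_0<D_1$, then $E_{NA}=\varphi(b)$ for all large $M$, where
$b\in(1-1/M,1)$ solves $\varphi(b)=\varphi(b/(M-1))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (b) set $b=1/2$. In (c) a root $b$ exists for large $M$, because
$\varphi(1-1/M)>\varphi(1/M)$ and $\varphi(1)<\varphi(1/(M-1))$. Put
$\alpha=\max\{1/M,\,b/(M-1)\}$. In each case $\varphi$ is nondecreasing on
$[0,\alpha]$ and $\varphi(\alpha)\le\varphi(b)$. We show that
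$E_{NA}=\varphi(\alpha)$.

Take $p^{ij}=b\e_i+(1-b)\e_j$ for $i<j$. A point $p$ of their convex hull has
all entries at most $b$, and $p_M\le1-b$. Its largest entry therefore lies in
$[\alpha,b]$. Concavity gives $\underline E\ge\varphi(\alpha)$.

Let $p^i$ have the entry $r=1-(M-1)\alpha\le\alpha$ at $i$, and $\alpha$
elsewhere. Then $h\le\varphi(\alpha)$ on $\conv\{p^i\}$. To conclude that
$\overline E\le\varphi(\alpha)$, we need a line of nonnegative slope through
$(r,\varphi(\alpha))$ that lies above both $\varphi(s)$ and $\varphi(1-s)$.

In (a), the tangent to $\varphi$ at $r=1/M$ is such a line. In (b), the same
tangent has nonnegative intercept, and its slope is at least $D_1$ for large
$M$. It therefore lies above $D_1s\ge\varphi(1-s)$. In (c), take the tangent to
$s\mapsto\varphi(1-s)$ at $r=1-b$. It has nonnegative intercept, and its slope
is at least $D_0$ for large $M$. It therefore lies above $D_0s\ge\varphi(s)$.
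\end{proof}

For $M=3$ and symmetric Bernoulli observations, part (a) recovers Berlekamp's
three-message exponent~\cite{Berlekamp}.

\subsection{Gaussian Example}

Let $f_0$ and $f_1$ be normal with unit variance and means $0$ and $\mu$. Then
$\varphi(s)=\mu^2s(1-s)/2$, and
\[
E_{NN}=\frac{\mu^2}{4M},\qquad E_{NA}=\frac{\mu^2(M-1)}{2M^2},\qquad
E_{\rm pair}=\frac{\mu^2}{8}.
\]
Adaptivity multiplies the exponent by exactly $2(M-1)/M$. The pairwise bound is
too large by a factor of about $M/4$.

\section{Discussion and Future Work}\label{sec:disc}

The exponent $E_{NA}$ has a single-letter formula for $M=2$ and has none for
$M\ge4$. We have not settled the case $M=3$, since our construction needs the
fourth hypothesis. Theorem~\ref{th:no} does not exclude formulas for special
families, as Corollary~\ref{cor:search} shows. Nor does it obstruct numerical
approximation, since $W_n(0)/n=E_{NA}+O(n^{-1/2})$. We do not know whether the
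order of the remainder in Theorem~\ref{th:cost} is optimal.

\appendix

\subsection{Theorem~\ref{th:cost}, non-sequential adaptive policy}\label{app:cost}

Let $\mathcal C$ be the class of functions $f:\R^M\to\R$ that are nondecreasing
in each coordinate and satisfy $f(x+c\mathbf1)=f(x)+c$. Such functions are
$1$-Lipschitz. The gradient of a smooth function touching one of them, from
above or below, lies in $\Lambda(\Omega)$. By Assumption~\ref{as2},
\[
\bar h:=\max_a\Big\{-\log\int\min_iq_i^a\,dz\Big\}<\infty,\qquad
\sigma^2:=\max_a\int|\ell^a|^2\,d\nu^a<\infty .
\]
We have $0\le h_a\le\bar h$ and $\int e^{-p\cdot\ell^a}d\nu^a=e^{-h_a(p)}$.

The operator $\T$ is monotone, commutes with adding constants, and preserves
$\mathcal C$. For $f\in\mathcal C$ it satisfies $-\log M\le\T f-f\le\bar h$.
Since $g-\log M\le W_0\le g$, it follows that
\begin{equation}\label{eq:crude}
|W_k-g|\le(k+1)(\bar h+\log M).
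\end{equation}
By Fact~\ref{f:visc}, $u(\cdot,t)\in\mathcal C$, $u$ is Lipschitz, and
$u(0,n)=nE_{NA}$.

\begin{lemma}\label{lem:rate}
There is a constant $C$ with $|W_n(x)-u(x,n)|\le C\sqrt n$ for all $x$ and all
$n\ge1$.
\end{lemma}

\begin{IEEEproof}
Fix $\gamma\in(0,1]$. The constants $C_0,C_1,C_2$ below do not depend on
$\gamma$. Let
\[
\Psi(x,t)=\max_{y\in\R^M,\,s\ge0}
\Big\{u(y,s)-\frac\gamma2\big(|y-x|^2+(s-t)^2\big)\Big\}.
\]
Then $\Psi(\cdot,t)\in\mathcal C$. Since $u$ is Lipschitz, every maximizer is
within distance $C_0/\gamma$ of $(x,t)$, and $0\le\Psi-u\le C_0/\gamma$. We
claim that
\begin{equation}\label{eq:ind}
W_k\ge\Psi(\cdot,k)-C_1/\gamma-C_2\gamma k\qquad\text{for all }k\ge0.
\end{equation}
For $k\le C_0/\gamma$ this follows from~\eqref{eq:crude} if $C_1$ is large.

Suppose $k+1>C_0/\gamma$, and let $(y,s)$ be a maximizer for $(x,k+1)$. Then
$s>0$. Put $p=\gamma(y-x)$ and $\tau=\gamma(s-k-1)$. We have
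$p\in\Lambda(\Omega)$, and $\tau\le h(p)$ because $u$ is a subsolution. Using
the same $(y,s)$ at the point $(x+\ell,k)$ gives
\[
\Delta(\ell):=\Psi(x+\ell,k)-\Psi(x,k+1)+\tau+\frac\gamma2
\ \ge\ p\cdot\ell-\frac\gamma2|\ell|^2 .
\]
For $\ell\ge0$ we also have $\Delta(\ell)\ge\Delta(0)\ge0$. The function
$e^{-t}$ is decreasing and $1$-Lipschitz on $t\ge0$, so
$e^{-\Delta(\ell)}\le e^{-p\cdot\ell}+\gamma|\ell|^2/2$. Integrate this against
$\nu^a$, where $h_a(p)=h(p)$. With $C_2=(1+e^{\bar h}\sigma^2)/2$ we get
\[
\T[\Psi(\cdot,k)](x)\ge\Psi(x,k+1)-\tau+h(p)-C_2\gamma\ge\Psi(x,k+1)-C_2\gamma .
\]
This proves~\eqref{eq:ind} by induction.

For the other direction use
$\Psi(x,t)=\min_{y,\,s\ge0}\{u(y,s)+\frac\gamma2(|y-x|^2+(s-t)^2)\}$. At a
minimizer for $(x,k+1)$, put $p=\gamma(x-y)$ and $\tau=\gamma(k+1-s)$. Now
$\tau\ge h(p)$, and
\[
\Psi(x+\ell,k)\le\Psi(x,k+1)-\tau+\frac\gamma2+p\cdot\ell+\frac\gamma2|\ell|^2 .
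\]
For each $a$, apply Jensen's inequality under the probability measure
$e^{h_a(p)-p\cdot\ell^a}d\nu^a$. It gives
\[
-\log\int e^{-p\cdot\ell^a-\gamma|\ell^a|^2/2}\,d\nu^a
\le h_a(p)+\frac\gamma2e^{\bar h}\sigma^2 .
\]
Hence $\T[\Psi(\cdot,k)]\le\Psi(\cdot,k+1)+C_2\gamma$, and the same induction
yields $W_k\le\Psi(\cdot,k)+C_1/\gamma+C_2\gamma k$. Take $k=n$ and
$\gamma=n^{-1/2}$ in both bounds.
\end{IEEEproof}

Since $0\le-\log\rho_i\le-\log\rho_{\min}$ and $W_n\in\mathcal C$,
Lemma~\ref{lem:rate} and~\eqref{eq:dp} give~\eqref{eq:pe} for $n\ge1$. The case
$n=0$ is immediate.

Write $E=E_{NA}$, which is positive by Theorem~\ref{th:bounds}, and let $C'$ be
a large constant. For $n=\lceil(\log L)/E+C'\sqrt{\log L}\rceil$,
\eqref{eq:pe} gives $L\,\Pe_n\le1$. For
$n<(\log L+\log\rho_{\min})/E-C'\sqrt{\log L}$, it gives
\[
L\,\Pe_n\ge\exp\big((C'E-C/\sqrt E)\sqrt{\log L}\big)\ge(\log L)/E .
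\]
These two estimates prove~\eqref{eq:v}, after enlarging $C$.

\subsection{Theorem~\ref{th:bounds}, single-letter bounds}\label{app:bounds}

\emph{Lower bounds.} Fix $p^{ij}\in\Lambda_{ij}$, and let $c$ be the minimum of
$h$ on their convex hull. Put $\psi(x,t)=\min_{i<j}p^{ij}\cdot x+ct$. Its
supergradients have the form $(p,c)$ with $p$ in that hull, so $\psi$ is a
subsolution. Also $\psi(x,0)\le g(x)$. Fact~\ref{f:visc} gives $E_{NA}\ge c$,
and hence $E_{NA}\ge\underline E$.

Next let $\lambda$ attain $E_{NN}$, and let $p^{ij}$ maximize
$\sum_a\lambda_ah_a$ on $\Lambda_{ij}$. By concavity,
$h\ge\sum_a\lambda_ah_a\ge E_{NN}$ on $\conv\{p^{ij}\}$. Thus
$\underline E\ge E_{NN}$.

\emph{Upper bounds.} Let
$P_{ij}(x,t)=\max_{p\in\Lambda_{ij}}\{p\cdot x+th(p)\}$. This function is convex
and positively homogeneous. A subgradient $(p,\tau)$ at a point with $t>0$ has
$p\in\Lambda_{ij}$ and
\[
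p\cdot x+\tau t=P_{ij}(x,t)\ge p\cdot x+th(p).
\]
So $P_{ij}$ is a supersolution. Since $P_{ij}(x,0)=\max\{x_i,x_j\}\ge g(x)$, we
obtain $u\le P_{ij}$.

Fix $p^1,\dots,p^M$. Let $c$ exceed the maximum of $h$ on their convex hull,
and also every $G_i(p_i^i)$. Choose $d_i>0$ such that
\[
h(s\e_i+(1-s)\e_j)\le c+d_i(s-p_i^i)\qquad\text{for all }j\ne i,\ s\in[0,1].
\]
The function $U(x,t)=\max_ip^i\cdot x+ct$ is a supersolution. Consider the open
set
\[
\mathcal R=\big\{(x,t):\ t>0,\ \min_{j\ne i}x_j-x_i<d_it\ \text{ for every }i\big\},
\]
which contains $(0,1)$. At a boundary point of $\mathcal R$ there are $i\ne j$
with $x_j=\min_{l\ne i}x_l=x_i+d_it$. At such a point,
\[
u\le P_{ij}=x_i+t\max_s\{(1-s)d_i+h(s\e_i+(1-s)\e_j)\}
\le x_i+(1-p_i^i)d_it+ct\le U .
\]
Define $\psi=\min\{u,U\}$ on $\mathcal R$ and $\psi=u$ elsewhere. By the last
display $\psi$ is Lipschitz, and $\psi(\cdot,0)=g$.

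Suppose a smooth function touches $\psi$ from below. If $\psi=u$ at the contact
point, it also touches $u$ from below, because $\psi\le u$. Otherwise $\psi=U$
near that point. Hence $\psi$ is a supersolution, and
$E_{NA}\le\psi(0,1)\le c$. This proves $E_{NA}\le\overline E$.

Finally, let $(i,j)$ attain $E_{\rm pair}$. Take $p^i=\e_j$, and $p^l=\e_i$ for
$l\ne i$. The hull is $\Lambda_{ij}$. Every $p_l^l$ is $0$, and $G_l(0)=0$
because $h$ is continuous and vanishes at the vertices. Thus
$\overline E\le E_{\rm pair}$.

\subsection{Theorem~\ref{th:no}, no single-letter formula}\label{app:no}

We pass to a low-noise limit in which testing becomes a weighted version of
Berlekamp's game of questions with lies~\cite{Berlekamp}. The cyclic geometry
was suggested by the examples of Aumann and Hart on bi-convex hulls~\cite{AH}.

\subsubsection{The kernels and the game}

Let $\mathcal A=\{0,1,2,3\}$ and $\mathcal Z=\{0,1\}\cup\{4,\dots,M\}$. Fix
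$\kappa\ge3$ and $0<\delta<7$, and put $\epsilon=\kappa^{-2}$. Indices in
$\{1,2,3\}$ are read cyclically. In $\R^3$, let
$\vv_a=(2\e_{a+1}+\e_{a+2})/3$.

Outcome $z$ of action $a$ \emph{charges} hypothesis $i$ an amount
$c_i^a(z)\ge0$. For $z\in\{0,1\}$, the charges to hypotheses $(1,2,3;\,4)$ are
as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
Action & Outcome $0$ & Outcome $1$\\
\midrule
$0$ & $(\e_1;\,0)$ & $(\vv_1;\,0)$\\
$1$ & $((1-\epsilon)\e_1;\,1)$ & $(\vv_1;\,\kappa)$\\
$a=2,3$ & $(\e_a;\,1)$ & $(\vv_a;\,\kappa)$\\
\bottomrule
\end{tabular}
\end{center}
These two outcomes charge $1$ to each hypothesis $i\ge5$. Under any action, an
outcome $z\ge4$ charges $0$ to hypothesis $z$ and $\kappa^3$ to all the others.
Actions $0$ and $1$ have \emph{type} $1$, and actions $2$ and $3$ have types
$2$ and $3$. For each action and each $i\le3$, exactly one of the outcomes
$0,1$ charges $i$.

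With $w=(4,2,1,\delta,1,\dots,1)$ and $\beta>0$, define
\begin{equation}\label{eq:kernel}
q_i^a(z)=\frac{\exp(-\beta c_i^a(z)/w_i)}{\sum_{z'}\exp(-\beta c_i^a(z')/w_i)} .
\end{equation}
Since $\min_zc_i^a(z)=0$, each denominator lies in $[1,|\mathcal Z|]$.
Assumption~\ref{as1} holds. Indeed, distinct $i,j\le3$ have different most
likely outcomes under action $i$, and all other pairs do under action $2$.

The game has a state $y\in\R^M$. Hypothesis $i$ is \emph{alive} if $y_i>0$. In
each round the decision maker picks an action, an adversary picks an outcome,
and the charges are subtracted from $y$. The game ends when at most one
hypothesis is alive. Let $N(y)$ be the least number of rounds within which the
decision maker can force the end.

\begin{lemma}\label{lem:game}
For the kernels~\eqref{eq:kernel},
$\lim_{\beta\to\infty}\beta/E_{NA}=\lim_{m\to\infty}N(mw)/m$, and both limits
exist in $(0,\infty]$.
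\end{lemma}

\begin{IEEEproof}
Let $C_i$ be the total charge to $i$ in $n$ rounds. Let $\Gamma_n$ be the
maximum over deterministic policies of the minimum over outcome strings of
$g((C_i/w_i)_i)$. Then $\Gamma_n\ge m$ if and only if $N(mw)\le n$.

The likelihood of a string under $i$ lies between
$|\mathcal Z|^{-n}e^{-\beta C_i/w_i}$ and $e^{-\beta C_i/w_i}$. Under the
uniform prior, a string contributes to the error probability between $1/M$ and
$1$ times its second largest likelihood. Therefore
\[
M^{-1}|\mathcal Z|^{-n}e^{-\beta\Gamma_n}\le\Pe_n\le|\mathcal Z|^ne^{-\beta\Gamma_n}.
\]
By~\eqref{eq:pe}, every limit point of $\Gamma_n/n$ is within
$(\log|\mathcal Z|)/\beta$ of $E_{NA}/\beta$. As $\Gamma_n$ does not depend on
$\beta$, the quantities $\Gamma_n/n$ and $E_{NA}/\beta$ have a common finite
limit. Then $N(mw)/m$ tends to its reciprocal.
\end{IEEEproof}

\begin{proposition}\label{prop:stairs}
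For each $k\ge0$ there is a constant $C_k$ such that, for all $\delta\in I_k$
and $\kappa\ge3$,
\[
\Big|\lim_{m\to\infty}\frac{N(mw)}m-7-\epsilon S_k\Big|\le\frac{C_k\,\epsilon}\kappa .
\]
\end{proposition}

The next three parts prove the proposition. Constants in $O(\cdot)$ depend only
on $k$.

\subsubsection{Bookkeeping}

Put $Y=y_1+y_2+y_3$, and $F_a=2y_{a+2}-y_{a+1}$ for $a\in\{1,2,3\}$. Then
\begin{equation}\label{eq:id}
F_1+F_2+F_3=Y,\qquad 4F_a+F_{a+1}+2F_{a+2}=7y_{a+2}.
\end{equation}
Subtracting a vector from $(y_1,y_2,y_3)$ changes these forms as follows:
\begin{equation}\label{eq:moves}
\begin{array}{c|cccc}
\text{vector}&\e_a&\vv_a&\vv_{a+1}&\e_{a+2}\\\hline
F_a&0&0&-4/3&-2\\
F_{a+1}&-2&1/3&0&1\\
F_{a+2}&1&-4/3&1/3&0
\end{array}
\end{equation}
At the initial state $mw$ we have $F_1=F_3=0$ and $F_2=Y=7m$.

Call a round \emph{slow} if it has action $1$ and outcome $0$. A slow round
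lowers $Y$ by $1-\epsilon$. Every other round with outcome $0$ or $1$ lowers
$Y$ by $1$. So after $t$ rounds with such outcomes, of which $n_s$ are slow,
\begin{equation}\label{eq:time}
t=7m-Y+\epsilon n_s .
\end{equation}
Both strategies below proceed in stages $j=0,1,2,\dots$. Stage $j$ has
\emph{index} $a\in\{1,2,3\}$, where $a\equiv j+1\pmod 3$. We write $b_j$ for
the value of $y_{a+2}$ at the start of stage $j$. Thus $b_0=m$, and
\begin{equation}\label{eq:b}
b_{j+1}=y_a=(y_{a+2}+F_{a+1})/2,\quad\text{evaluated at the end of stage }j.
\end{equation}

\subsubsection{Upper bound in Proposition~\ref{prop:stairs}}

The decision maker ignores rounds with an outcome $z\ge4$ and repeats his
action. The ignored charges can only end the game earlier. Among any such
rounds, at most one hypothesis is spared in more than half. Hence there are at
most $14m/\kappa^3+1$ of them before the game ends. From now on we count only
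rounds with outcome $0$ or $1$.

In a stage of index $a$ he plays action $a$, except that he replaces action $1$
by action $0$ once $y_4\le0$. He moves to the next stage when $F_{a+1}\le0$. He
leaves this scheme as soon as $Y\le0$ or at most one of the hypotheses $1,2,3$
is alive.

By~\eqref{eq:moves} and induction, each stage starts with
$F_a,F_{a+2}\in(-2,0]$, and hence with $F_{a+1}\ge Y>0$. The value of $F_a$ is
constant during the stage. Before each round $y_{a+1}>0$, since otherwise
$y_{a+2}=(y_{a+1}+F_a)/2\le0$ as well. It follows that $y_{a+2}>-1$ and
$y_a>-1/2$. So all three coordinates exceed $-2$ when the scheme stops.

If two of them are still positive, then $Y\le0$, so all three are below $4$. He
then repeatedly plays an action $a\in\{1,2,3\}$ with $y_a>0$. Each such round
charges a live hypothesis among $1,2,3$ at least $1/3$. After $O(1)$ rounds at
most one of these three is alive.

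Finally he plays action $2$ until no hypothesis $i\ge4$ is alive. Each of these
hypotheses has been charged at least $1$ in every round in which it was alive,
so none is alive after round $\lceil7m\rceil$. With $n_s$ the number of slow
rounds in the staged scheme, \eqref{eq:time} gives
\begin{equation}\label{eq:up}
N(mw)\le7m+\epsilon n_s+14m/\kappa^3+O(1).
\end{equation}

It remains to bound $n_s$. Slow rounds occur only while $y_4>0$, and only in
stages $j$ divisible by $3$. While $y_4>0$, outcome $1$ charges hypothesis $4$
by $\kappa$, so it occurs at most $n_1:=7m/\kappa+1$ times. Within a stage,
only outcome $1$ lowers $y_{a+2}$. By~\eqref{eq:b} we have $b_j\le2^{-j}m$, and
$b_j\ge2^{-j}m-n_1-2$ for each stage begun while $y_4>0$. Hence, before any
slow round in a stage $j\le3k$,
\[
y_1>y_3/2\ge\tfrac12\,8^{-k}m-n_1-1 .
\]
The coordinate $y_1$ starts at $4m$, and each slow round lowers it by
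$1-\epsilon$. These stages therefore contain at most $S_km+O(m/\kappa)+O(1)$
slow rounds.

If stage $3k+3$ is reached, then~\eqref{eq:id} gives
$Y\le7b_{3k+3}+8\le\frac78\,8^{-k}m+8$ at its start. By~\eqref{eq:time} and
$\delta\in I_k$, at least $\delta m-8$ rounds have been played. Hypothesis $4$
survives at most $9$ more rounds, so there are at most $9$ further slow rounds.
Thus $n_s\le S_km+O(m/\kappa)+O(1)$, and~\eqref{eq:up} gives the upper bound.

\subsubsection{Lower bound in Proposition~\ref{prop:stairs}}

The adversary uses only outcomes $0$ and $1$. We first record three ways in
which he can finish.

\begin{lemma}\label{lem:exit}
Suppose that at least two of $y_1,y_2,y_3$ are positive. Then:
\begin{enumerate}
\item[(a)] $N(y)\ge y_1^++y_2^++y_3^+-3$.
\item[(b)] $N(y)\ge y_1^++(1-3/\kappa)(y_2^++y_3^+)+\epsilon y_4^+-3$.
\item[(c)] If $y_a,y_{a+1}>0$, $F_a\le-\eta$ and $F_{a+1}\ge\eta$ for some $a$
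and some $\eta\ge0$, then $N(y)\ge Y+\eta/2-5$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
While some $i\le3$ has $y_i>1$, the adversary picks another live $j\le3$ and
gives the outcome that does not charge $j$. Both $i$ and $j$ stay alive. After
that, as long as $y_4>0$, he spares one fixed live $j\le3$. So the game cannot
end before $y_1,y_2,y_3\le1$ and $y_4\le0$.

Let $r=(1,1,1,0)$ or $r=(1,1-3/\kappa,1-3/\kappa,\epsilon)$. Each of the eight
charge vectors $c$ in the table satisfies $r\cdot c\le1$. For the second choice
of $r$, this uses $\epsilon\kappa=1/\kappa$ and the fact that each $\vv_a$ puts
weight at least $1/3$ on $\{2,3\}$. Thus $\sum_{i\le4}r_iy_i^+$ falls by at most
$1$ per round, and it is at most $3$ at the end. This proves (a) and (b).

For (c), while $y_a,y_{a+1}>1$ the adversary gives the outcome that charges
$a+2$. By~\eqref{eq:moves}, $F_a$ does not increase and $F_{a+1}$ does not
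decrease. If this goes on forever, the game never ends. Otherwise it stops with
$y_a,y_{a+1}>0$ and one of them at most $1$. The inequalities
$2y_{a+2}\le y_{a+1}-\eta$ and $y_{a+2}\le2y_a-\eta$ then give
$y_{a+2}\le2-\eta/2$. By (a), at least $Y-y_{a+2}-3\ge Y+\eta/2-5$ more rounds
are needed, with $Y$ taken at that time. Each earlier round lowered $Y$ by at
most $1$.
\end{IEEEproof}

Put $\eta=8\epsilon m<m$, and take $m$ so large that $\eta\ge2$. In a stage of
index $a$, the adversary answers action $a$ with outcome $0$. He answers every
other action, including action $0$, with the outcome that charges $a+2$. After
each round he follows the first applicable rule below, if there is one.
\begin{enumerate}
\item[(i)] If $\min\{y_1,y_2,y_3\}\le\eta$, exit.
\item[(ii)] If $F_{a+1}\le\eta$, exit if $j=3k$, and otherwise start the next
stage.
\item[(iii)] If $F_a\le-\eta$, exit.
\end{enumerate}
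An exit must occur because $Y$ keeps falling. Up to and including the exit,
$y_1,y_2,y_3>\eta-1>0$.

By~\eqref{eq:moves} and induction, every stage starts with
\[
0\le F_a\le\eta,\qquad-\eta-2<F_{a+2}\le\eta,\qquad Y>3\eta,
\]
and hence with $F_{a+1}>\eta$. After every round of the stage,
\begin{equation}\label{eq:inv}
-\eta-2<F_a\le\eta,\qquad F_{a+1}>\eta-2\ge0 .
\end{equation}

Call a round a \emph{detour} if the type of its action differs from $a$. A
detour lowers $F_a$ by at least $1$, and other rounds leave $F_a$ unchanged. So
there are $O(\eta)$ detours in all. By~\eqref{eq:b},
$b_{j+1}\le(b_j+\eta)/2$, and therefore
\begin{equation}\label{eq:bj}
b_j\le2^{-j}m+\eta .
\end{equation}

Consider a stage of index $a\ne1$. By~\eqref{eq:id} it starts with
$F_{a+1}\le7b_j+O(\eta)$. Each detour raises $F_{a+1}$ by at most $1$, and
every other round lowers it by $2$. Hence the number of rounds that are not
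detours, summed over all stages of index $2$ or $3$, is at most
\begin{equation}\label{eq:free}
\sum_{j<3k,\ 3\nmid j}\tfrac72\,2^{-j}m+O(\eta)=3(1-8^{-k})m+O(\eta).
\end{equation}

We now bound the total length of the game for each exit,
using~\eqref{eq:time} and Lemma~\ref{lem:exit}.

\emph{Exit (iii).} Here $F_{a+1}>\eta$. By part (c), the length is at least
$7m+\eta/2-5=7m+4\epsilon m-5$. Note that $4>S_k$.

\emph{Exit (ii).} Here $a=1$, and \eqref{eq:b} and~\eqref{eq:bj} give
$y_1\le\frac12\,8^{-k}m+\eta$. Only slow rounds and detours have charged
hypothesis $1$, each by at most $1$. Hence $n_s\ge S_km-O(\eta)$. By part (a),
the length is at least $7m+\epsilon S_km-O(\epsilon\eta)-3$.

\emph{Exit (i).} We first show that $y_2+y_3=O(\eta)$. If $a=1$,
then~\eqref{eq:inv} gives $|2y_3-y_2|\le\eta+2$ and $y_3\le2y_1$. This suffices
whichever coordinate is at most $\eta$. If $a\ne1$, the vector $\vv_a$ is never
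subtracted in the stage, so $F_{a+2}$ has not decreased. All three forms then
exceed $-\eta-2$. Thus $y_{i+1}\le2y_{i+2}+\eta+2$ for every $i$, and all three
coordinates are $O(\eta)$.

Next we add up the charges to hypothesis $4$. Detours contribute
$O(\kappa\eta)$. The other rounds in stages of index $1$ contribute at most
$n_s$. The other rounds in stages of index $2$ or $3$ contribute at
most~\eqref{eq:free}. Since $\delta\ge7-\frac72\,8^{-k}$,
\[
n_s+y_4\ge\delta m-3(1-8^{-k})m-O(\kappa\eta)\ge S_km-O(\kappa\eta).
\]
By part (b), the length is at least
\[
7m+\epsilon(n_s+y_4)-\frac3\kappa(y_2+y_3)-3\ge7m+\epsilon S_km-O(\eta/\kappa)-3 .
\]

In every case $N(mw)\ge7m+\epsilon S_km-O(\epsilon m/\kappa)-5$. This completes
the proof of Proposition~\ref{prop:stairs}.

\subsubsection{Conclusion}

Lemma~\ref{lem:game} and Proposition~\ref{prop:stairs} give~\eqref{eq:stairs}.
Suppose that $E_{NA}$ is single-letter. The kernels~\eqref{eq:kernel} are
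definable functions of $(\beta,\kappa,\delta)$, and a limit can be expressed
with quantifiers. So the left side of~\eqref{eq:stairs} is a definable function
$S(\delta)$ on the set of $\delta\in(0,7)$ where it exists. The set
\[
\{v\in\R:\ S\equiv v\text{ on some nonempty open interval}\}
\]
is then definable. It is countable, because distinct values require disjoint
intervals. It is infinite, because it contains every $S_k$. This contradicts
Fact~\ref{f:wilkie}, and Theorem~\ref{th:no} follows.

\subsection{Technical Background}

A continuous function $\psi$ on $\R^M\times[0,\infty)$ is a \emph{subsolution}
if $\partial_t\zeta\le h(\nabla_x\zeta)$ whenever $\zeta$ is smooth and
$\psi-\zeta$ has a local maximum at a point with $t>0$. It is a
\emph{supersolution} if the reverse inequality holds at local minima. A
\emph{viscosity solution} is both.

\begin{fact}[\cite{Ishii,CL86}]\label{f:visc}
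Let $h:\R^M\to\R$ be continuous and let $g$ be uniformly continuous.
Then~\eqref{eq:hj} has a viscosity solution that is uniformly continuous on
each strip $\R^M\times[0,T]$. If $\psi_1$ is a subsolution and $\psi_2$ is a
supersolution, both with this regularity, and
$\psi_1(\cdot,0)\le\psi_2(\cdot,0)$, then $\psi_1\le\psi_2$.
\end{fact}

In our setting $g\in\mathcal C$ and $0\le h\le\bar h$. Comparing $u$ with its
translates in $x$ gives $u(\cdot,t)\in\mathcal C$. Comparing it with $g$ and
$g+\bar ht$, and then with its translates in $t$, shows that it is
$\bar h$-Lipschitz in $t$. Since $g$ is positively homogeneous, uniqueness
gives $u(cx,ct)=c\,u(x,t)$ for $c>0$.

\begin{fact}[Wilkie~\cite{Wilkie}]\label{f:wilkie}
Every subset of $\R$ that is definable, with real constants, in the real
exponential field is a finite union of points and intervals.
\end{fact}

\end{document}
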